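\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\B{\mathbf{B}}
\newcommand\eps{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\bNM}{bNM}
\DeclareMathOperator{\aNM}{aNM}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mob}{Mob}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
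\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The dual of the mobile cone]{The dual of the mobile cone of a normal projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every normal projective variety $X$, in any characteristic, the dual of the mobile cone is generated by curves which sweep out a divisor of $X$ on a birational model. The models are not required to be small or $\Q$-factorial. We also describe the duals of all the cones of divisors ample in codimension $k$. For smooth complex $X$, they are generated by curves sweeping out birational transforms of subvarieties of codimension at most $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal projective variety of dimension $n\geq2$ over an algebraically closed field $\Bbbk$. Write $\ol\Amp^k(X)\subseteq \mathrm N^1(X)$ for the closed cone spanned by the Cartier divisors whose stable base locus has codimension greater than $k$. These cones form a chain
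$$
\ol\Eff(X)=\ol\Amp^0(X)\supseteq\ol\Amp^1(X)\supseteq\dots\supseteq\ol\Amp^{n-1}(X)=\Nef(X),
$$
whose second term is the \emph{mobile cone} $\ol\Mob(X)$. The dual of the last term is generated by all curves (Kleiman), and the dual of the first by the movable curves \cite{bdpp}. Debarre and Lazarsfeld asked for natural collections of curves generating the other duals; see \cite{payne}.

Payne \cite{payne} showed that the curves on $X$ which sweep out subvarieties of codimension at most $k$ do not suffice. For toric varieties he obtained the dual by adding such curves on the small $\Q$-factorial modifications of $X$. Let $\ol\bNM^1(X)$ be the resulting cone for $k=1$. Choi \cite{choi} proved that
\begin{equation}\label{eq-choi}
\ol\NE(X)_{K_X+B\geq0}+\ol\Mob(X)^\vee=\ol\NE(X)_{K_X+B\geq0}+\ol\bNM^1(X)
\end{equation}
for a $\Q$-factorial klt pair $(X,B)$ in characteristic $0$. Other values of $k$ and Mori dream spaces are treated in \cite{choi2,cg,bdps}. These results concern the region in which a minimal model program can be run. On an arbitrary smooth complex variety, Lehmann \cite{leh} characterized $\ol\Amp^k(X)$ by intersecting curves with a ``movable transform'' of the divisor. That transform is not linear, so his criterion does not produce classes in $\mathrm N_1(X)$.

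We obtain the whole dual cone, for every $X$, by allowing more models. Let $Y$ be a normal projective variety birational to $X$. A Cartier divisor $D$ on $X$ pulls back to a Weil divisor $D_Y$ on $Y$. Suppose that a curve $C\subseteq Y$ sweeps out a subvariety whose image in $X$ has codimension at most $k$, and that all the $D_Y$ are numerically $\Q$-Cartier along $C$. Then $D\mapsto D_Y\cdot C$ is a class in $\mathrm N_1(X)$. We call $C$ an \emph{admissible $\mathrm{mov}^k$-curve} (Definition \ref{def-adm}), and we denote by $\ol\aNM^k(X)$ the closed cone spanned by these classes.

\begin{theorem}\label{thm-mob}
For every normal projective variety $X$,
$$
\ol\Mob(X)^\vee=\ol\aNM^1(X).
$$
More precisely, let $D$ be a $\Q$-Cartier $\Q$-divisor not in $\ol\Mob(X)$. Then there is an admissible $\mathrm{mov}^1$-curve $C$ on a model $Y$ such that $X\dashrightarrow Y$ contracts no divisor, $D_Y$ is $\Q$-Cartier near $C$, and $D_Y\cdot C<0$.
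\end{theorem}

Compared with \eqref{eq-choi}, there is no summand $\ol\NE(X)_{K_X+B\geq0}$, and there is no hypothesis on the singularities or the characteristic. The class of models is larger, and some enlargement is unavoidable (Remark \ref{rem-qfact}). The theorem extends to the whole chain.

\begin{theorem}\label{thm-all}
For every normal projective variety $X$ and $1\leq k\leq n-1$,
$$
\ol\Amp^k(X)^\vee=\ol\aNM^k(X).
$$
\end{theorem}

For $k\geq2$, the curves in our proof may sweep out an exceptional divisor over the base locus. The same happens in Lehmann's criterion, and the last remark of \cite{leh} points to this difference from Payne's theorem. In Lehmann's setting we can remove it.

\begin{theorem}\label{thm-smooth}
Let $X$ be a smooth complex projective variety and $1\leq k\leq n-1$. Then $\ol\Amp^k(X)^\vee$ is the closed cone spanned by the admissible curves $C\subseteq Y$ with the following property: there is a subvariety $V\subseteq X$ of codimension at most $k$ such that $X\dashrightarrow Y$ is an isomorphism at the generic point of $V$, and $C$ sweeps out the birational transform of $V$.
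\end{theorem}

The proofs use no minimal model program. We find a family of surfaces on which the Zariski decomposition detects the base locus. We then contract the unwanted components of the negative part, after blow-ups which make the contraction projective. The estimates build on the orthogonality theorem of \cite{bdpp,bfj}, and we use the Khovanskii--Teissier inequality much as Choi does. Theorem \ref{thm-all} for $k\geq2$ also relies on the recent envelope theorem of Wu and of Fang, Han and Xia \cite{wu,fhx}. Theorems \ref{thm-mob} and \ref{thm-smooth} do not.

\medskip

Section \ref{sec-pre} collects facts on base loci and volumes and defines admissible curves. Theorems \ref{thm-mob} and \ref{thm-all} are proved in Section \ref{sec-mob}, and Theorem \ref{thm-smooth} in Section \ref{sec-smooth}. In Section \ref{sec-small} we return to small $\Q$-factorial modifications and extend \eqref{eq-choi} to log canonical pairs.

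\section{Preliminaries}\label{sec-pre}

A \emph{model} of $X$ is a normal projective variety with a birational map to $X$. A $\Q$-divisor is $\Q$-Cartier unless we call it a Weil $\Q$-divisor. We often omit pull-backs by morphisms from the notation.

The stable base locus of $D$ is $\B(D)$, and $\B_+(D)$, $\B_-(D)$ are the augmented and diminished base loci. For a big $\Q$-divisor $D$ and a prime divisor $E$ over $X$, put
$$
\sigma_E(D)=\inf\{\ord_ED'\mid 0\leq D'\sim_\Q D\}.
$$
This function is unchanged by birational pull-back. It is convex, hence continuous on the big divisors in a finite dimensional space of $\Q$-divisors.

Let $X^{\rm an}$ be the Berkovich space of $X$ for the trivial absolute value. Its points are the valuations $v$ on subvarieties of $X$, and its topology is defined by the functions $|s|(v)=e^{-v(s)}$, where $s$ is a section of a line bundle. The envelope property, in the equivalent form given in \cite{bj}, reads as follows.

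\begin{theorem}[\cite{wu} in characteristic $0$, \cite{fhx} in general]\label{thm-env}
Let $L$ be an ample $\Q$-divisor on $X$ and $f$ a continuous function on $X^{\rm an}$. Let $P_L(f)$ be the supremum of the functions $m^{-1}(\log|s|+\lambda)\leq f$, where $s\in H^0(X,mL)$ and $\lambda\in\Q$. Then $P_L(f)$ is continuous.
\end{theorem}

We need the following direct consequence, which was conjectured in \cite{bbp}.

\begin{lemma}\label{lem-sigma}
Let $D$ be a big $\Q$-divisor and $E$ a prime divisor over $X$ whose centre $V$ lies in $\B_-(D)$. Then $\sigma_E(D)>0$.
\end{lemma}

\begin{proof}
Suppose that $\sigma_E(D)=0$. If $V=E$ is a divisor on $X$, the argument is elementary. Choose an ample $H$ such that $\OO_X(H+E)$ is globally generated. If $0\leq D'\sim_\Q D$ and $a=\ord_ED'$, then $E\not\subseteq\B(D+aH)$. Since $a$ can be arbitrarily small, $E\not\subseteq\B_-(D)$.

In general, choose a very ample prime divisor $G\not\supseteq V$ such that $L=D+G$ is ample. Let $s_G$ be its equation and $f=\max\{0,1+\log|s_G|\}$. The sections $s\cdot s_G^m$, with $s\in H^0(X,mD)$ and $\lambda=m$, show that $P_L(f)(t\ord_E)=1$ for all $t>0$. As $t\to\infty$, the point $t\ord_E$ tends to the trivial valuation on $V$, so $P_L(f)=1$ there too. Thus for each rational $\eps\in(0,1)$ there is a function $m^{-1}(\log|s|+\lambda)\leq f$ with $s|_V\neq0$ and $\lambda>(1-\eps)m$. Evaluating at $\ord_G$ gives $\ord_Gs\geq\lambda$. Hence $V\not\subseteq\B(D+\eps G)$ for all $\eps$, a contradiction.
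\end{proof}

Let $\Delta$ be a big $\Q$-divisor on a model $W$. A \emph{decomposition} of $\Delta$ is a pair $(N,F)$ of $\Q$-divisors on a model dominating $W$, with $N$ nef, $F$ effective and $N+F\sim_\Q\Delta$. A nonzero subspace of $H^0(W,m\Delta)$ gives a decomposition: take its moving and fixed parts on the normalized blow-up of its base ideal, and divide by $m$. The following facts hold in every characteristic.

\begin{theorem}\label{thm-vol}\ 
\begin{enumerate}
\item \emph{(Fujita approximation, \cite[Theorems 2.13 and 3.5]{lm})} Let $R_m\subseteq H^0(W,m\Delta)$ be a graded linear series, indexed by the multiples of a fixed integer, which defines birational maps for large $m$. Let $(N_m,F_m)$ be the associated decompositions. Then $\vol(R)=\lim n!\,m^{-n}\dim R_m$ exists and equals $\lim N_m^n$.
\item Let $L$ be a $\Q$-divisor on $W$. There is a constant $c=c(\Delta,L)$ such that
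\begin{equation}\label{eq-siu}
\vol(N+\eps L)\geq N^n+n\eps\,N^{n-1}\cdot L-c\eps^2\qquad(0\leq\eps\leq1)
\end{equation}
whenever $N$ is nef on a model dominating $W$ and $\Delta-N$ is pseudoeffective.
\item \emph{(Khovanskii--Teissier, \cite[\S1.6]{laz})} For nef $A,N$ on a projective variety of dimension $e$, we have $(A\cdot N^{e-1})^e\geq(A^e)(N^e)^{e-1}$.
\end{enumerate}
\end{theorem}

Statement (2) is from \cite{bfj}. To obtain it, write $L=A_1-A_2$ with $A_i$ ample, and apply Siu's inequality \cite[Theorem 2.2.15]{laz} to $(N+\eps A_1)-\eps A_2$. All intersection numbers of $N,A_1,A_2$ are bounded in terms of $\Delta,A_1,A_2$.

\medskip

Given a model $Y$, choose a model $W$ with morphisms $p:W\to X$ and $q:W\to Y$, and put $D_Y=q_*p^*D$. Condition (1) below says that $D_Y$ is numerically $\Q$-Cartier on $U$. This notion, from \cite{bdffu}, extends Mumford's pull-back on normal surfaces.

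\begin{definition}\label{def-adm}
Let $C\subseteq V\subseteq Y$ be an irreducible curve and a subvariety. We say that $C$ is an \emph{admissible curve sweeping out $V$} if there are $W$ as above and an open set $U\supseteq C$ of $Y$ with the following properties.
\begin{enumerate}
\item For every Cartier divisor $D$ on $X$ there is a $\Q$-divisor $D^\sharp$ on $q^{-1}(U)$, numerically trivial over $U$, such that $D^\sharp-p^*D$ is $q$-exceptional.
\item The map $q$ is an isomorphism over the generic point of $C$. The strict transform $\tilde C$ belongs to an irreducible family of complete irreducible curves in $q^{-1}(U)$ which covers a dense subset of the strict transform $\tilde V$.
\end{enumerate}
If $p(\tilde V)$ has codimension at most $k$, we call $C$ an \emph{admissible $\mathrm{mov}^k$-curve}.
\end{definition}

By the negativity lemma, $D^\sharp$ is unique. In particular it is linear in $D$, it is compatible with a change of $W$, and it equals $p^*D$ if $D\equiv0$. Hence $D\cdot[C]:=D^\sharp\cdot\tilde C$ defines a class $[C]\in\mathrm N_1(X)$. If $D_Y$ is $\Q$-Cartier near $C$, this is the usual degree $D_Y\cdot C$. So on small $\Q$-factorial modifications we recover the classes used by Payne and Choi.

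\begin{lemma}\label{lem-pos}
We have $\ol\aNM^k(X)\subseteq\ol\Amp^k(X)^\vee$.
\end{lemma}

\begin{proof}
Let $C$ be an admissible $\mathrm{mov}^k$-curve, and let $\B(D)$ have codimension greater than $k$. We may assume that $D$ is effective and does not contain $p(\tilde V)$. Then $D^\sharp$ is effective by the negativity lemma, and it does not contain $\tilde V$. Moving $\tilde C$ in its family gives $D^\sharp\cdot\tilde C\geq0$.
\end{proof}

We will construct admissible curves on generic fibres.

\begin{lemma}\label{lem-spread}
Let $Y\to\PP^m$ be surjective, $K=\Bbbk(\PP^m)$, and $W$ as above. Let $C$ be an irreducible curve on the generic fibre $Y_K$, over whose generic point $q$ is an isomorphism. Suppose that each Cartier divisor $D$ on $X$ admits a Weil $\Q$-divisor $D^\sharp$ on $W_K$ such that $D^\sharp-p^*D$ is $q$-exceptional, and $D^\sharp$ is $\Q$-Cartier along $q^{-1}(C)$ and numerically trivial on the fibres of $q$ over $C$. Then a component of a general fibre of $\ol C\to\PP^m$ is an admissible curve sweeping out the closure $\ol C\subseteq Y$. Its class is a positive multiple of $D\mapsto D^\sharp\cdot\tilde C$.
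\end{lemma}

\begin{proof}
Since $p^*D$ serves as $D^\sharp$ when $D\equiv0$, it suffices to treat a basis of $\mathrm N^1(X)$. Extend $D^\sharp-p^*D$ to $W$ by closure. The locus of points of $Y$ over which $D^\sharp$ is $\Q$-Cartier is open. Within it, numerical triviality on the fibre is constructible and stable under generization, hence open. So Definition \ref{def-adm}(1) holds on an open set containing $C$, and this set contains the general fibre of $\ol C\to\PP^m$. The components of that fibre are specializations of the geometric components of $C$. These are conjugate over $K$, which gives (2) and the assertion on the class.
\end{proof}

\section{The dual of $\ol\Mob(X)$}\label{sec-mob}

In a Fujita approximation, $N^{n-1}\cdot F$ is small \cite{bdpp}. We need it to be small compared with the degree of the curve cut out by $N$ on a given divisor $E$, although that degree may tend to $0$ as well.

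\begin{proposition}\label{prop-approx}
Let $E$ be a prime divisor, $\Delta$ a big $\Q$-divisor and $A$ an ample $\Q$-divisor on a model $W$. For every $\eps>0$ there is a decomposition $(N,F)$ of $\Delta$ with $N$ ample and
$$
N^{n-1}\cdot F<\min\{N^n,\ \eps\,A\cdot N^{n-2}\cdot\tilde E\},
$$
where $\tilde E$ is the strict transform of $E$.
\end{proposition}

\begin{proof}
We may assume that $A$ is very ample. Fix an effective Cartier divisor $G$ on $W$ containing $E$. Implied constants depend only on $W,E,\Delta,A,G$. For every decomposition, $(\ord_EF)\,A^{n-1}\cdot E\leq A^{n-1}\cdot\Delta$, so $\ord_EF=O(1)$. For a small rational $\tau>0$, put
$$
\Psi(N,F)=N^n+\tau\ord_EF,\qquad \mu=\sup\Psi\geq\vol(\Delta).
$$

\noindent(Step 1) Suppose that $\Psi(N,F)\geq\mu-O(\tau^2)$. We claim that
\begin{equation}\label{eq-orth}
N^n\geq\vol(\Delta)-O(\tau),\qquad N^{n-1}\cdot F=O(\tau).
\end{equation}
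The first bound is clear. By \eqref{eq-siu}, the divisor $N+\tau F\sim_\Q(1-\tau)N+\tau\Delta$ has volume at least $N^n+n\tau N^{n-1}\cdot F-O(\tau^2)$. If $(N',F')$ is a decomposition of it, then $(N',F'+(1-\tau)F)$ is a decomposition of $\Delta$. Fujita approximation therefore gives
$$
\mu\geq\Psi(N,F)+n\tau N^{n-1}\cdot F-O(\tau^2),
$$
and the second bound follows.

\smallskip
\noindent(Step 2) Choose $(N_0,F_0)$ with $\Psi(N_0,F_0)\geq\mu-\tau^3$. Put $s=\ord_EF_0$ and $s'=s+2\tau^2$. For sufficiently divisible $m$, let $R_{m,j}\subseteq H^0(W,m\Delta)$ be the space of sections vanishing to order at least $j$ along $E$, and let $(N_{m,j},F_{m,j})$ be its decomposition.

The graded series $R=(R_{m,ms})$ contains the complete series of $N_0$. The series $R'=(R_{m,ms'})$ contains that of $N_0-2\tau^2G$, which is big by \eqref{eq-siu}. Hence Theorem \ref{thm-vol}(1) applies to both, and
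$$
\vol(R)\geq N_0^n,\qquad \vol(R')\geq N_0^n-O(\tau^2).
$$
On the other hand $\ord_EF_{m,ms'}\geq s'$, so
$$
\vol(R')=\lim N_{m,ms'}^n\leq\mu-\tau s'\leq N_0^n-\tau^3.
$$
Thus $\vol(R)-\vol(R')\geq\tau^3$. For large $m$, one of the $2\tau^2m$ integers $j\in[ms,ms')$ therefore satisfies
$$
r:=\dim R_{m,j}/R_{m,j+1}\geq\frac{\tau\,m^{n-1}}{3\,n!}.
$$
Let $(N,F)=(N_{m,j},F_{m,j})$. Then $\ord_EF=j/m\geq s$ and $N^n\geq N_{m,ms'}^n\geq N_0^n-O(\tau^2)$. So \eqref{eq-orth} holds.

\smallskip
\noindent(Step 3) The space $R_{m,j}/R_{m,j+1}$ embeds in $H^0(\tilde E,mN)$. The divisor $mN+A$ is free on $\tilde E$ and defines a birational map. A nondegenerate projective variety has degree greater than its codimension, so
$$
r\leq h^0(\tilde E,mN+A)\leq(mN+A)^{n-1}\cdot\tilde E+n-1.
$$
The numbers $N^i\cdot A^{n-1-i}\cdot\tilde E\leq N^i\cdot A^{n-1-i}\cdot G$ are $O(1)$. Hence $N^{n-1}\cdot\tilde E\geq\tau/(4\,n!)$ for large $m$. By the Khovanskii--Teissier inequality,
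$$
A\cdot N^{n-2}\cdot\tilde E\geq\bigl(\tau/(4\,n!)\bigr)^{(n-2)/(n-1)}.
$$
Together with \eqref{eq-orth}, this gives the required inequality for small $\tau$. Finally, $N$ is nef and big. By Kodaira's lemma it becomes ample after we move an arbitrarily small effective divisor from $N$ to $F$.
\end{proof}

In the next two lemmas, $S$ is a regular projective surface over an infinite field $K$. The Hodge index theorem and the Zariski decomposition hold on $S$ as usual.

\begin{lemma}\label{lem-hodge}
Suppose that $N+F\equiv N'+F'$ on $S$, where $F,F'$ are effective, $N$ is nef and $N\cdot F<N^2$. Let $G=\max\{F-F',0\}$, taken coefficientwise. Then $N'\cdot G\leq2N\cdot G$.
\end{lemma}

\begin{proof}
Put $G'=\max\{F'-F,0\}$. Then $N'\equiv N+G-G'$ and $G\cdot G'\geq0$. Since $N\cdot G\leq N\cdot F<N^2$, the Hodge index theorem gives $G^2\leq(N\cdot G)^2/N^2\leq N\cdot G$.
\end{proof}

A negative definite configuration need not have a projective contraction. The next lemma repairs this by blowing up, with arbitrarily small effect on the intersection numbers.

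\begin{lemma}\label{lem-contract}
Let $D$ be a pseudoeffective $\Q$-divisor on $S$, and $\mathcal C$ a nonempty set of components of its negative part. Then there are a curve $C\in\mathcal C$ and birational morphisms $S\leftarrow S^\sharp\to S'$ of projective surfaces, with $S^\sharp$ regular and $S'$ normal, such that:
\begin{enumerate}
\item $S\dashrightarrow S'$ contracts only components of the negative part which are not in $\mathcal C$;
\item the push-forward $D_{S'}$ of $D|_{S^\sharp}$ is $\Q$-Cartier, and $D_{S'}\cdot C<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(Step 1) Write the Zariski decomposition as $D=P+\sum b_jC_j+\sum z_iZ_i$, where $\mathcal C=\{C_j\}$. Let $D'=D-\sum c_iZ_i$ be orthogonal to all the $Z_i$. By negative definiteness,
$$
0>(D'-P)^2=D'\cdot(D'-P)=\sum b_j\,D'\cdot C_j.
$$
So $D'\cdot C<0$ for some $C\in\mathcal C$. Keep only the $Z_i$ with $c_i>0$, and let $Z=\sum c_iZ_i$ be the sum over these. Then $(D-Z)\cdot C<0$ and $(D-Z)\cdot Z_i\leq0$. If $Z=0$, take $S'=S^\sharp=S$.

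Otherwise, choose a very ample $A$ and $Z^*=\sum a_iZ_i$ such that $A+Z^*$ is orthogonal to the $Z_i$. The $a_i$ are positive, we may take them to be integers, and $A+Z^*$ is nef. Replacing $Z$ by $Z-\eps Z^*$, we have
\begin{equation}\label{eq-strict}
(D-Z)\cdot C<0,\qquad(D-Z)\cdot Z_i<0\quad\text{for all }i.
\end{equation}

We will twice \emph{separate} effective Cartier divisors $G,G_1$ without common components. This means taking the normalized blow-up $\beta$ of $\OO(-G)+\OO(-G_1)$. Then $\beta^*G=G^++B$ and $\beta^*G_1=G_1^++B$, where $B$ is exceptional and the strict transforms $G^+,G_1^+$ are disjoint, Cartier and $\beta$-ample.

\smallskip
\noindent(Step 2) By Fujita vanishing, there is a very ample $H$ such that $m(A+Z^*)+H$ is free for all $m\geq0$. Choose a member $G$ of this system which contains no $Z_i$ and avoids all points where two of the curves $C,Z_i$ meet. Separate $G$ and $mZ^*$. The divisor
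$$
L:=G^+\sim\beta^*(mA+H)+(mZ^*)^+
$$
is free. It has degree zero on the $Z_i^+$ and positive degree on all other curves.

Each blown-up point lies on exactly one $Z_i$. Over it we have $\beta^*Z_i=Z_i^++B/(ma_i)$, so $Z_i^+$ is $\Q$-Cartier. Since $B\cdot Z_i^+=G\cdot Z_i=H\cdot Z_i$, we get
$$
(Z_i^+)^2=Z_i^2-\frac{H\cdot Z_i}{ma_i}.
$$
The other intersection numbers in \eqref{eq-strict} do not change. So for large $m$, \eqref{eq-strict} holds for $\beta^*D$ and the strict transforms of $Z$ and $C$. We pass to this normal surface and keep the letters $D,Z,Z_i,C$.

\smallskip
\noindent(Step 3) By \eqref{eq-strict}, $Z-D+\lambda L$ is ample for a large integer $\lambda$. For divisible $r$, choose $G\in|r(Z-D+\lambda L)|$ containing no $Z_i$ and no point of $C\cap Z$. Separate $G$ and $rZ$, and call the new blow-up $\beta$. Then
\begin{equation}\label{eq-descend}
\beta^*D-Z^+\sim_\Q\lambda\beta^*L-\tfrac1rG^+.
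\end{equation}
For large $\lambda'$, the base locus of $G^++\lambda'\beta^*L$ lies in $G^+$, where this divisor is ample. So it is semiample by the Zariski--Fujita theorem \cite{fujita}. It has degree zero exactly on the $Z_i^+$. Let $S'$ be the normal surface obtained by the corresponding contraction.

The surface $S'$ does not depend on $\lambda'$, so both $G^+$ and $\beta^*L$ descend to $\Q$-divisors on it. By \eqref{eq-descend}, $D_{S'}$ is $\Q$-Cartier with pull-back $\beta^*D-Z^+$. Hence $D_{S'}\cdot C=(D-Z)\cdot C<0$. Take for $S^\sharp$ a resolution of the blown-up surface.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-mob} and \ref{thm-all}]
By Lemma \ref{lem-pos}, $\ol\Amp^k(X)\subseteq\ol\aNM^k(X)^\vee$. These closed convex cones have nonempty interior, so if they differ, they differ at a rational point. It therefore suffices to find a negative curve for each $\Q$-divisor $D\notin\ol\Amp^k(X)$.

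If $D$ is not pseudoeffective, it is negative on a movable curve of $X$ (\cite{bdpp}; see \cite[\S2]{fl} in positive characteristic), and we take $Y=X$. Assume that $D$ is pseudoeffective.

\smallskip
\noindent(Step 1) For a small ample $\Q$-divisor $A_0$, the set $\B_-(D+A_0)$ contains a subvariety of codimension at most $k$. Let $E$ be a prime divisor with this centre, lying on a model $W_0\to X$. By Lemma \ref{lem-sigma} and continuity, there is an ample $\Q$-divisor $A$ on $W_0$ such that $\Delta=D+A$ has $\sigma:=\sigma_E(\Delta)>0$. For $k=1$ this uses only the elementary case of that lemma.

Take $(N,F)$ from Proposition \ref{prop-approx} with $\eps=\sigma/2$. As $N$ is ample, $\ord_EF\geq\sigma$.

\smallskip
\noindent(Step 2) Let $mN$ be very ample. A general set of $n-1$ of its sections defines a rational map to $\PP^{n-2}$. Let $K=\Bbbk(\PP^{n-2})$, and let $S$ be a resolution of the generic fibre of the graph. It is a regular projective surface over $K$ with function field $\Bbbk(X)$, and $E$ gives a curve $C_E$ on it. The generic fibre is cut out by $n-2$ members of $|mN|$. Hence on $S$ we have
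$$
N\cdot F<N^2,\qquad 2N\cdot F<\sigma A\cdot C_E.
$$
Let $D|_S=P+Z$ be the Zariski decomposition, and apply Lemma \ref{lem-hodge} to $N+F\equiv(P+A)+Z$. If $C_E$ were not a component of $Z$, we would have $G\geq\sigma C_E$, and so
$$
\sigma A\cdot C_E\leq(P+A)\cdot G\leq2N\cdot G\leq2N\cdot F.
$$
This is false. Hence $C_E$ is a component of $Z$.

\smallskip
\noindent(Step 3) Each curve on $S$ defines a prime divisor over $X$. Let $\mathcal C$ consist of the components of $Z$ whose centres have codimension at most $k$. Lemma \ref{lem-contract} gives $S^\sharp\to S'$ and $C\in\mathcal C$. Taking normalized closures, we obtain models $W\to Y$ over $\PP^{n-2}$ with generic fibres $S^\sharp\to S'$, such that $W$ dominates $X$.

By Lemma \ref{lem-contract}(1), none of the finitely many divisors of $X$ contracted by $X\dashrightarrow Y$ dominates $\PP^{n-2}$. We extract them by repeated normalized blow-ups of their centres \cite[Lemma 2.45]{km}, and modify $W$ accordingly. The generic fibres do not change.

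Mumford's pull-back from $S'$ to $S^\sharp$ supplies the divisors required in Lemma \ref{lem-spread}. That lemma gives an admissible $\mathrm{mov}^k$-curve in a general fibre of $Y\to\PP^{n-2}$ on which $D$ is negative. Finally, $D_Y$ is $\Q$-Cartier along the generic fibre, hence near a general fibre.
\end{proof}

\section{Curves sweeping out the base locus}\label{sec-smooth}

In this section $X$ is smooth and $\Bbbk=\C$. We use the following results on restricted volumes and asymptotic multiplier ideals, which hold on any smooth complex projective variety. Here $L$ is a big $\Q$-divisor, $(N_m,F_m)$ is the decomposition given by $H^0(X,mL)$, and $m$ is sufficiently divisible.
\begin{enumerate}
\item[(a)] If $V$ is a component of $\B_+(\xi)$ for a real class $\xi$, then $\vol_{X|V}(L)\to0$ as $L\to\xi$ \cite[Theorem 5.7]{elmnp}.
\item[(b)] If $V\not\subseteq\B_+(L)$, then $\vol_{X|V}(L)=\lim N_m^{\dim V}\cdot\tilde V>0$ \cite[Theorem 2.13]{elmnp}.
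\item[(c)] The volume is differentiable at $L$. Its derivative in the direction of a prime divisor $E$ is $n\vol_{X|E}(L)$ \cite{bfj}.
\item[(d)] Let $J_m=\mathcal J(\|mL\|)$. The base ideal of $|rmL|$ lies in $J_m^r$ for all $r$. There is an ample $A$, depending only on $X$, such that $J_m\otimes\OO_X(mL+A)$ is globally generated \cite[\S11.2]{laz}.
\end{enumerate}

The first task is to find a family of surfaces whose image in $X$ is smooth at the generic point of a component of the base locus.

\begin{proposition}\label{prop-surface}
Let $D\in\ol\Mob(X)\setminus\ol\Amp^k(X)$ be a $\Q$-divisor. Then there are a subvariety $V\subseteq X$ of dimension $d\geq n-k$, a smooth projective surface $S$ over $K=\C(\PP^{d-1})$, a morphism $S\to X$, and a component $C$ of the negative part of $D|_S$, such that $C$ dominates $V$ and $\OO_{X,V}\to\OO_{S,C}$ is surjective.
\end{proposition}

\begin{proof}
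(Step 1) Take $A$ as in (d), and let $t_0>0$ be least with $D+t_0A\in\ol\Amp^k(X)$. Then $\B_+(D+t_0A)$ has a component $V$ of codimension $c\leq k$, and $V\not\subseteq\B_+(D+tA)$ for $t>t_0$. Since $D\in\ol\Mob(X)$, we have $c\geq2$. Put $d=n-c$. By (a), we can fix a rational $t>t_0$ such that $\Delta=D+tA$ satisfies
$$
\vol_{X|V}(\Delta+A/m)<t_0^d\,A^d\cdot V\qquad\text{for large }m.
$$

Write $J_m=\mathcal J(\|m\Delta\|)$ and fix one such $m$. Let $W\to X$ be a resolution of $J_m$ which is an isomorphism at the generic point of $V$, and on which the strict transform, again called $V$, is smooth. Write $J_m\OO_W=\OO_W(-mF_0)$. By (d), $\Delta+A/m-F_0$ is semiample. By (b), its top self-intersection on $V$ is at most $\vol_{X|V}(\Delta+A/m)$.

Adding a small ample divisor to it gives an ample $\Q$-divisor $M$ with $M^d\cdot V<t_0^dA^d\cdot V$. Put $\gamma=M^{d-1}\cdot V$. The Khovanskii--Teissier inequality gives $t_0A\cdot\gamma>M\cdot\gamma\geq(\Delta-F_0)\cdot\gamma$. Hence $(D-F_0)\cdot\gamma<0$.

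Let $\Sigma=\sum_j\Sigma_j$ be a nonzero reduced divisor on $V$ containing the support of $F_0|_V$. For an effective $\Q$-divisor $\Phi\not\supseteq V$ on $W$, let $v_j(\Phi)=\ord_{\Sigma_j}(\Phi|_V)$. Let $\sigma_j(L)$ be the infimum of $v_j(\Phi)$ over such $\Phi\sim_\Q L$. This function is convex and finite near $\Delta$, hence continuous there. Put $\sigma_j=\sigma_j(\Delta)$. By (d), $\sigma_j\geq v_j(F_0)$. Thus
$$
D\cdot\gamma<\sum_j\sigma_j\,(\Sigma_j\cdot\gamma).
$$

Let $\mathfrak a_\ell\subseteq\OO_W$ be the preimage of $\OO_V(-\ell\Sigma)$. Fix a very ample $H$ on $W$ such that $I_V(H)$ and $\mathfrak a_1(H)$ are globally generated. Then so is $\mathfrak a_\ell(\ell H)$ for every $\ell\geq1$. Write $A\sim_\Q2\kappa H+\Phi_1$, with $\kappa>0$ and $\Phi_1\not\supseteq V$ effective. Put $b=\kappa+\max_jv_j(\Phi_1)$, and fix a rational $\theta\in(0,t)$ with
\begin{equation}\label{eq-goal}
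D\cdot\gamma<\sum_j(\sigma_j-2\theta b)(\Sigma_j\cdot\gamma).
\end{equation}

\smallskip
\noindent(Step 2) We approximate $v_j$ by divisorial valuations. At the generic point of $\Sigma_j$, take parameters $x_1,\dots,x_c,y$ with $V=\{x=0\}$. Let $v_j^\ell$ be the monomial valuation with weight $\ell$ on the $x_i$ and weight $1$ on $y$. Then $v_j^\ell\leq v_j$. On a fixed divisor or ideal not vanishing on $V$, equality holds for large $\ell$.

Let $\delta\in(0,1)$. Choose a rational $\eps>0$ and an effective $\Phi_0\sim_\Q\Delta-2\eps H$ not containing $V$ such that
$$
\sigma_j\leq s_j:=v_j(\Phi_0)+\eps<\sigma_j+\delta\qquad\text{for all }j.
$$
A general member of a large multiple does this for all $j$ at once. By (d), $v_j(J_{m'})/m'\geq\sigma_j(\Delta+A/m')\geq\sigma_j-\delta$ for large $m'$. Using (d) again, for every large even $\ell$ we have $v_j^\ell(\Phi_0)=v_j(\Phi_0)$ and
\begin{equation}\label{eq-half}
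v_j^{\ell/2}(\Phi)\geq\sigma_j-\delta\qquad\text{for all effective }\Phi\sim_\Q\Delta.
\end{equation}

Let $W_\ell$ be a resolution of the blow-up of $\mathfrak a_\ell$ which is an isomorphism over its smooth locus, and write $\mathfrak a_\ell\OO_{W_\ell}=\OO(-T)$. If $g$ lifts a local equation of $\Sigma$, the chart of the blow-up with coordinates $u_i=x_i/g^\ell$ is smooth. It contains the strict transform $\{u=0\}$ of $V$, which we identify with $V$. The divisor $E_j$ of the valuation $v_j^\ell$ satisfies $E_j|_V=\Sigma_j$ and $\ord_{E_j}T=\ell$. Its part in these charts is the total space of $\mathcal N(-\ell\Sigma)|_{\Sigma_j}$, where $\mathcal N$ is the normal bundle of $V$ in $W$.

The divisor $H-T/\ell$ is nef, and $H_\ell:=2H-T/\ell$ is the pull-back of an ample divisor on the blow-up. Computing on a general fibre $\PP^c$ over $\Sigma_j$ gives
\begin{equation}\label{eq-lower}
H_\ell^{n-1}\cdot E_j\geq H^{d-1}\cdot(H-T/\ell)^c\cdot E_j\geq\ell^{-c}.
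\end{equation}
Put $L=\Delta-\sum s_jE_j$. Then
$$
L\sim_\Q\eps H_\ell+\Bigl(\Phi_0+\eps T/\ell-\sum s_jE_j\Bigr).
$$
The last divisor is effective and contains no $\Sigma_j\subseteq V$. So $\vol(L)\geq\eps^nH^n$, and $\B_+(L)$ contains no $\Sigma_j$.

We claim that, with $c_1$ independent of $\delta$ and $\ell$,
\begin{equation}\label{eq-upper}
0<a_j:=\vol_{W_\ell|E_j}(L)\leq c_1(\delta/\ell)^c.
\end{equation}
A section of $mL$ restricts on $E_j$ to a polynomial in $u$. If a monomial $u^\alpha$ of degree $i$ occurs, then the corresponding section of $m\Delta$ contains the monomial $y^{ms_j-\ell i}x^\alpha$. By \eqref{eq-half}, $ms_j-\ell i/2\geq m(\sigma_j-\delta)$, so $i\leq4\delta m/\ell$. The part of degree $i$ is a section on $\Sigma_j$ of
$$
\Sym^i\mathcal N^\vee\otimes\OO_V\Bigl(i\ell\Sigma+m\Delta-m\sum_{j'}s_{j'}\Sigma_{j'}\Bigr).
$$
As $i\ell\leq4m$, this bundle embeds on $\Sigma_j$ in a sum of $\binom{i+c-1}{c-1}$ copies of $\OO(c_2mH)$, with $c_2$ independent of $\delta,\ell,m$. Summing over $i$ proves \eqref{eq-upper}.

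We now fix $\delta$ so small that $\theta\kappa\,(c_1\delta^c)^{-1/(n-1)}>3$. We then fix $\ell$ as above, so large that also $\sum s_ja_j<\eps^nH^n$.

\smallskip
\noindent(Step 3) Resolve $|mL|$ by a smooth $W'\to W_\ell$ which is an isomorphism at the generic points of the $\Sigma_j$. The moving part gives a decomposition $(N,F)$ of $\Delta$, where $F=\sum s_j\tilde E_j+R$ and $R\geq0$. As $m\to\infty$, we have $N^n\to\vol(L)$, and $N^{n-1}\cdot\tilde E_j\to a_j$ by (b).

By \eqref{eq-siu}, applied in the directions $\pm\Delta$, the number $nN^{n-1}\cdot\Delta$ tends to the derivative of the volume at $L$ in the direction $\Delta$. By (c), this derivative is $n(\vol(L)+\sum s_ja_j)$. Therefore
\begin{equation}\label{eq-rest}
N^{n-1}\cdot R\to0,
\end{equation}
and $N^{n-1}\cdot F<N^n$ for large $m$. By \eqref{eq-lower}, \eqref{eq-upper} and the Khovanskii--Teissier inequality, for large $m$ we also have
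\begin{equation}\label{eq-three}
\theta\kappa\,H_\ell\cdot N^{n-2}\cdot\tilde E_j>3N^{n-1}\cdot\tilde E_j.
\end{equation}
Moving a very small effective divisor from $N$ to $R$, we may assume that $N$ is ample.

\smallskip
\noindent(Step 4) A general set of $d$ sections of a very ample multiple of $M$ defines a map $V\dashrightarrow\PP^{d-1}$. Let $V'\subseteq W'$ be the strict transform of $V$, and $\Gamma\subseteq V'\times\PP^{d-1}$ the graph. Its generic fibre $C$ is a smooth curve over $K$. After rescaling $\gamma$, we have $D\cdot C=D\cdot\gamma$ and $\tilde E_j\cdot C=\Sigma_j\cdot\gamma$.

For large divisible $r$, let $\mathcal S\subseteq W'\times\PP^{d-1}$ be cut out by $n-2$ general sections of $\OO(rN)\boxtimes\OO(r)$ vanishing on $\Gamma$. Let $S$ be its generic fibre. The conormal bundle of $\Gamma$ has rank $n-1$ near $C$, so the sections are independent in it outside codimension $2$, and in particular along $C$. By Bertini's theorem, $S$ is then a smooth irreducible surface containing $C$. Likewise each $C_j:=\tilde E_j|_S$ is a prime divisor, lying in no other component of the divisors fixed so far.

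The intersection $\mathcal S\cap(V'\times\PP^{d-1})$ is reduced at the generic point of $\Gamma$. Away from $\Gamma$ it has dimension at most $(2d-1)-(n-2)<d$. So the fibre of the proper map $\mathcal S\to W'$ over the generic point of $V'$ is one reduced point with residue field $\C(V)$. By Nakayama's lemma, $\OO_{X,V}\to\OO_{S,C}$ is surjective.

\smallskip
\noindent(Step 5) Let $D|_S=P+Z$ be the Zariski decomposition, and let $z_j$ be the coefficient of $C_j$ in $Z$. On $S$ we have $N+F\equiv N'+F'$, where
$$
N'=P+(t-\theta)A+\theta\kappa H_\ell,\qquad F'=Z+\theta(\kappa T/\ell+\Phi_1).
$$
Let $g_j$ be the coefficient of $C_j$ in $G=\max\{F-F',0\}$. Then $g_j\geq s_j-z_j-\theta b$. Lemma \ref{lem-hodge} gives
$$
\theta\kappa\sum g_j\,H_\ell\cdot C_j\leq N'\cdot G\leq2\sum g_j\,N\cdot C_j+2N\cdot R.
$$
Dividing by $r^{n-2}$ and using \eqref{eq-three}, we obtain $\sum g_j\,N^{n-1}\cdot\tilde E_j\leq2N^{n-1}\cdot R$. Since $a_j>0$, \eqref{eq-rest} shows that $g_j\to0$ as $m\to\infty$. So for large $m$ we have $z_j\geq\sigma_j-2\theta b$ for all $j$.

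If $C$ were not a component of $Z$, then $D\cdot C\geq Z\cdot C\geq\sum z_j(\Sigma_j\cdot\gamma)$. This contradicts \eqref{eq-goal}.
\end{proof}

It remains to extend a contraction of this surface to a model of $X$. We do so by making the contracted curves move in all the normal directions.

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
As before, it suffices to find a negative curve of the stated kind for each $\Q$-divisor $D\notin\ol\Amp^k(X)$. If $D\notin\ol\Mob(X)$, Theorem \ref{thm-mob} provides one. Otherwise take $V,S,C$ from Proposition \ref{prop-surface}, and $S^\sharp\to S'$ from Lemma \ref{lem-contract} with $\mathcal C=\{C\}$.

\smallskip
\noindent(Step 1) Put $O=\OO_{X,V}$. It is regular and surjects onto the discrete valuation ring $\OO_{S',C}$. So the kernel is generated by $e=n-d-1$ elements. Lifting a transcendence basis, we lift $K$ to a subfield of $O$.

Embed $S'$ in a projective space over $K$, and lift affine coordinates at the generic point of $C$ to $O$. Add finitely many elements of the kernel as further coordinates, so that $O$ is a localization of the $K$-algebra generated by all the coordinates. The closure of $\Spec O$ is then a variety $T'\subseteq\PP^r_K$ of dimension $e+2$. It contains $S'$, and $\OO_{T',C}=O$.

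Similarly, embed $S^\sharp$ in some $\PP^{r'}_K$ and lift its coordinates to $O$. Let $T^\sharp$ be the closure of $\Spec O$ in $T'\times_K\PP^{r'}_K\times_K(X\otimes_\C K)$. It contains $S^\sharp$ and maps to $X$. The projection $T^\sharp\to T'$ is an isomorphism over the generic point of $C$.

Choose forms $h_1,\dots,h_e$ of equal degree on $\PP^r_K$ which vanish on $S'$ and generate its ideal in $O$. The supports of the sheaves $I_{S'}/(h)$ on $T'$ and $I_{S^\sharp}/(h)$ on $T^\sharp$ have images in $\PP_K^r$ which do not contain $C$. So there is a form $g$, not identically zero on $C$, which annihilates both sheaves. We may assume that $g$ vanishes at the points of $S'$ over which $S^\sharp\to S'$ is not an isomorphism.

\smallskip
\noindent(Step 2) Let $\mathcal T'$ and $\mathcal T^\sharp$ be obtained from $T'$ and $T^\sharp$ by adjoining $u_i=h_i/g^2$ to the structure sheaf. They are closed subvarieties of the pull-backs of one vector bundle of rank $e$ on $\PP^r_K$. Hence $\mathcal T^\sharp\to\mathcal T'$ is proper and birational.

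In either case, a local section $f$ of the ideal of the surface satisfies $gf\in(h)$, so $f\in g\cdot(u)$. This has two consequences.
\begin{enumerate}
\item[(i)] The subscheme $\{u=0\}$ is $S'$ in $\mathcal T'$ and $S^\sharp$ in $\mathcal T^\sharp$. So $S^\sharp$ is the preimage of $S'$. Moreover $\mathcal T^\sharp$ is regular along $S^\sharp$, which is regular of codimension $e$ and is cut out by $e$ equations.
\item[(ii)] The divisor $\{g=0\}$ of $\mathcal T^\sharp$ lies in the restriction of the vector bundle to the curve $\{g=0\}\subseteq S^\sharp$, and it contains the zero section. As it has pure dimension $e+1$, its support is this whole restriction.
\end{enumerate}
Let $\Gamma_1,\dots,\Gamma_l$ be the exceptional curves of $S^\sharp\to S'$. By (ii), the restriction of the vector bundle to $\Gamma_i$ is a prime divisor $\mathcal Z_i$ of $\mathcal T^\sharp$. Its image in $\mathcal T'$ has dimension $e$, so it is exceptional. By (i), it is Cartier along $S^\sharp$ and restricts to a positive multiple of $\Gamma_i$.

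\smallskip
\noindent(Step 3) The $\Gamma_i$ have negative definite intersection matrix. So for each $\Q$-divisor $D_1$ on $X$ there is a combination $D_1^\sharp=D_1+\sum\lambda_i\mathcal Z_i$ of degree zero on all the $\Gamma_i$. By (i), it is numerically trivial on the fibres of $\mathcal T^\sharp\to\mathcal T'$ over $C$. For $D_1=D$, its restriction to $S^\sharp$ is the pull-back of $D_{S'}$, so its degree on $C$ is negative.

Choose a model $Y\to\PP^{d-1}$ whose generic fibre contains the normalization of $\mathcal T'$ as an open subset. Choose a model dominating $X$ and $Y$ which restricts over this subset to the normalization of $\mathcal T^\sharp$. Since $g$ is a unit at the generic point of $C$, the local ring of $Y$ there is $O$. Thus $X\dashrightarrow Y$ is an isomorphism at the generic point of $V$, and the closure of $C$ is the birational transform of $V$. Lemma \ref{lem-spread} gives the required curve.
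\end{proof}

\section{Small $\Q$-factorial modifications}\label{sec-small}

We keep $\Bbbk=\C$. In the $(K_X+B)$-negative part, Choi's smaller class of models is enough. By the minimal model theory of Hashizume and Hu, this remains true beyond the klt case.

\begin{proposition}
The equality \eqref{eq-choi} holds for every $\Q$-factorial projective log canonical pair $(X,B)$.
\end{proposition}

\begin{proof}
Both sides are closed, being sums of closed subcones of $\ol\NE(X)$, and the left side contains the right. Let $D$ be nonnegative on the right side. It suffices to show that $D+H\in\ol\Mob(X)$ for every ample $H$.

The class $D$ lies in the closure of $\Nef(X)+\R_{\geq0}[K_X+B]$. Hence $D+H\equiv r(K_X+B+A)$ with $r>0$, $A$ ample and $(X,B+A)$ log canonical. By \cite[Theorems 1.5 and 1.7]{hh}, such a pair has a minimal model program which ends with a minimal model or a Mori fibre space. If some step were not a flip, the first such step would give a curve in $\ol\bNM^1(X)$ on which $D+H$ is negative. This is impossible. So $D+H$ is nef on a small $\Q$-factorial modification, and it lies in $\ol\Mob(X)$.
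\end{proof}

\begin{remark}\label{rem-qfact}
In Theorem \ref{thm-mob} the given divisor becomes $\Q$-Cartier near $C$, but one cannot ask that $Y$ be $\Q$-factorial near $C$.

By \cite[Example 1]{payne}, there is a smooth projective threefold $X_0$ with a class $D\notin\ol\Mob(X_0)$ which is nonnegative on all curves sweeping out a divisor of $X_0$. Take finite maps from $X_0$ and from an abelian threefold $A$ to $\PP^3$, in general position. Let $X$ be a component of the smooth fibre product, with projection $h:X\to X_0$. Push-forward by $h$ preserves mobility, so $h^*D\notin\ol\Mob(X)$.

Let $C\subseteq U\subseteq Y$ be an admissible $\mathrm{mov}^1$-curve with $U$ $\Q$-factorial. For $L\in\Pic^0(A)$, the uniqueness of $L^\sharp$ gives $p^*L=q^*L_Y$ over $U$. Hence every such $L$ is torsion on every curve contracted by $q$ over $U$. Such a curve must map to a point of $A$, and so to a point of $X$. It follows that $[C]=p_*\tilde C$. Its image in $X_0$ is the class of a curve sweeping out a divisor, so $h^*D\cdot[C]\geq0$.
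\end{remark}

\begin{question}
Two points remain open here. Our models extract divisors; can the models in Theorem \ref{thm-mob} be taken small, if they need not be $\Q$-factorial? And does Theorem \ref{thm-smooth} hold in the generality of Theorem \ref{thm-all}, in particular when $V$ lies in the singular locus of $X$?
\end{question}

\end{document}
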